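\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{\underline p}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Boundary regularity for the parabolic fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35B65, 35K92}
\keywords{parabolic fractional $p$-Laplacian, boundary regularity, Reifenberg flat, Hopf lemma}

\begin{abstract}
We study bounded solutions of $\partial_tu+(-\Delta_p)^su=f$ that vanish outside a domain, for all $0<s<1$, $1<p<\infty$ and bounded $f$. In $C^{1,\kappa}$ domains we prove the optimal $C^s$ estimate up to the lateral boundary, the H\"older continuity of $u/d^s$ in space and time, and a Hopf lemma. In sufficiently flat Reifenberg domains we obtain every H\"older exponent below $s$. The domain may move in time, under conditions which traveling waves show cannot be relaxed in general.
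\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the behavior near the lateral boundary of solutions to
\begin{equation}\label{eq.main}
\left\{
\begin{alignedat}{2}
\partial_tu+(-\Delta_p)^su&=f&&\qquad\text{in }D\cap Q_2,\\
u&=0&&\qquad\text{in }Q_2\setminus D,
\end{alignedat}\right.
\end{equation}
where $0<s<1$, $1<p<\infty$, $Q_r=B_r\times(-r,0]$ and
\[
(-\Delta_p)^su(x)=p.v.\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .
\]
The set $D=\{(x,t):x\in\Omega_t\}$ is swept out by open sets $\Omega_t\subset\R^n$, the main case being a cylinder, $\Omega_t\equiv\Omega$. We write $d(x,t)=\dist(x,\R^n\setminus\Omega_t)$.

For the parabolic $p$-Laplace equation, the gradient is H\"older continuous up to a $C^{1,\kappa}$ lateral boundary; see Lieberman \cite{Lie}, and also \cite{CD,DiB}. For nonlocal equations the role of the normal derivative is played by the quotient $u/d^s$. The corresponding question is whether this quotient is H\"older continuous up to the boundary.

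The stationary problem is well studied. The linear theory is due to Ros-Oton and Serra \cite{RS14,RS17}. For $p\ne2$ and $C^{1,1}$ domains, global H\"older continuity of $u$ was proved in \cite{IMS16}, and that of $u/d^s$ in \cite{IMS20} for $p\ge2$ and in \cite{IM24} for $p<2$. Unbounded data are treated in \cite{IM26}. Byun, Kim and Song \cite{BKS} reached Reifenberg flat domains, where they obtained the $C^\alpha$ estimate for all $\alpha<s$ and the integrability of $u/d^s$. More recent work on rough domains includes \cite{Nys,BQ}.

For the evolution equation, the interior theory has caught up with the elliptic one. H\"older continuity is proved in \cite{Liao}, explicit exponents in \cite{BLS,Tav,GLT}, Lipschitz bounds in \cite{Pra}, and H\"older gradient estimates for $2<p<2/(1-s)$ in \cite{GJS}. At the boundary, the regularity of $u/d^s$ is known for $p=2$; see \cite{FR,RV} and, for moving domains with $s>1/2$, \cite{Kuk}. For $p\ne2$, solutions of the Cauchy--Dirichlet problem can be bounded by comparison with stationary or separable solutions \cite{Vaz,GT}. If $\partial_tu$ happens to be bounded, the elliptic theory also applies on each time slice. Neither approach gives the continuity of $u/d^s$ for a local solution, or for a general bounded $f$, and we are not aware of any result of this kind.

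The difficulty can be seen by scaling. If $u\approx m\,d^s$ at distance $r$ from the boundary, the natural time scale is $|m|^{2-p}r^{2s}$. On this scale $\partial_tu$ is as large as the diffusion term, so it cannot be treated as a source. Moreover, the scale degenerates where $m$ vanishes.

Here we settle the question for all $s$ and $p$, with no sign condition on $u$. We follow the strategy of \cite{BKS}: localize the equation, compare with the half-space problem at every scale, and then bring in interior estimates.

\subsection{Assumptions and main results}

We measure the regularity of a domain by its flatness.

\begin{definition}\label{def.flat}
An open set $\Omega$ is \emph{$\delta$-flat in $B_r(z)$ in the direction $\nu\in\mathbb S^{n-1}$} if
\[
B_r(z)\cap\{(x-z)\cdot\nu>\delta r\}\subset B_r(z)\cap\Omega\subset\{(x-z)\cdot\nu>-\delta r\}.
\]
It is \emph{$(\delta,R_0)$-Reifenberg flat} if this holds for all $z\in\partial\Omega$ and $r\le R_0$, with some $\nu=\nu(z,r)$. Given $\kappa\in(0,1]$, it is \emph{$C^{1,\kappa}$ with constants $(\Lambda,R_0)$} if this holds for all such $z$ and $r$ with $\delta=\Lambda r^\kappa$ and a direction $\nu(z)$ independent of $r$.
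\end{definition}

Bounded domains with $C^{1,\kappa}$ boundary are of the last type. Let $\bar d(x,t)=d(x,t)-\dist(x,\Omega_t)$ be the signed distance, and let $\pmin=\min\{2,p\}$. On the motion of the domain we always assume
\begin{equation}\label{eq.motion}
|\bar d(x,t)-\bar d(x,t')|\le\Lambda|t-t'|^\beta\qquad\text{for some }\beta>\frac1{s\pmin}.
\end{equation}
A cylinder satisfies this with every $\beta$.

Set $J(a)=|a|^{p-2}a$, and let $L^{p-1}_{sp}$ be the space of functions with $\int|u|^{p-1}(1+|y|)^{-n-sp}\,dy<\infty$. All functions below lie in this space, with a bound that is uniform in time. We call $u$ a \emph{weak solution} of $\partial_tu+(-\Delta_p)^su=f$ in a relatively open set $O\subset\R^n\times(-\infty,0]$ if the following holds. Whenever $B$ is a ball, $I=[t_1,t_2]$ and $\overline B\times I\subset O$, we have $u\in L^p(I;W^{s,p}(B))\cap C(I;L^2(B))$ and
\begin{equation}\label{eq.weak}
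\int u\zeta\,dx\Big|_{t_1}^{t_2}-\int_I\!\int (u\,\partial_t\zeta+f\zeta)\,dx\,dt
+\frac12\int_I\iint\frac{J(u(x,t)-u(y,t))(\zeta(x,t)-\zeta(y,t))}{|x-y|^{n+sp}}\,dx\,dy\,dt=0
\end{equation}
for all $\zeta\in C_c^\infty(B\times\R)$.

\begin{definition}\label{def.sol}
A \emph{solution of \eqref{eq.main}} is a weak solution in $D\cap Q_2$ that vanishes in $Q_2\setminus D$ and satisfies one of the following conditions.
\begin{itemize}
\item[(a)] We have $\Omega_t\equiv\Omega$. For each compact $I\subset(-2,0]$ and each $r<2$, $u\in L^p(I;W^{s,p}(B_r))\cap C(I;L^2(B_r))$, and \eqref{eq.weak} holds for all $\zeta\in L^p(I;W^{s,p}(\R^n))\cap W^{1,2}(I;L^2(\R^n))$ vanishing outside $(\Omega\cap B_r)\times I$.
\item[(b)] The function $u$ is continuous in $Q_2$.
\end{itemize}
\end{definition}

Condition (a) is the usual energy formulation, and (b) is meant for moving domains. In all three theorems, $u$ is a solution of \eqref{eq.main}, condition \eqref{eq.motion} holds, and $K\ge1$ is such that
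\begin{equation}\label{eq.K}
\|u\|_{L^\infty(Q_2)}+\sup_{-2<t\le0}\Big(\int_{\R^n\setminus B_2}\frac{|u(y,t)|^{p-1}}{|y|^{n+sp}}\,dy\Big)^{1/(p-1)}+\|f\|_{L^\infty(D\cap Q_2)}\le K .
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm.main}
Suppose that every $\Omega_t$ is $C^{1,\kappa}$ with constants $(\Lambda,R_0)$. Then
\begin{equation}\label{eq.Cs}
|u(x,t)-u(y,t')|\le C\big(|x-y|^s+|t-t'|^{1/2}\big)\qquad\text{in }Q_1 .
\end{equation}
Moreover, there is $\gamma=\gamma(n,s,p,\kappa,\beta)>0$ such that $u/d^s$ extends to $\overline D\cap Q_1$ as a H\"older continuous function of $(x,t)$, with
\[
\|u/d^s\|_{C^\gamma(\overline D\cap Q_1)}\le C .
\]
The constant $C$ depends only on $n,s,p,\kappa,\beta,\Lambda,R_0$ and $K$.
\end{theorem}

\begin{remark}\,
\begin{itemize}
\item[(i)] The exponent $s$ in \eqref{eq.Cs} is optimal, since $(x_n)_+^s$ is a stationary solution in a half-space.
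\item[(ii)] This is the parabolic counterpart of \cite{IMS20,IM24} and the nonlinear counterpart of \cite{FR}, in each case for less regular domains. For $p\ne2$ it appears to be new even when $\Omega_t$ is a fixed ball.
\item[(iii)] We do not determine the best $\gamma$, and we do not treat unbounded $f$.
\end{itemize}
\end{remark}

For rough domains we lose an arbitrarily small power.

\begin{theorem}\label{thm.reif}
For every $\alpha\in(0,s)$ there is $\delta=\delta(n,s,p,\alpha)>0$ with the following property. If every $\Omega_t$ is $(\delta,R_0)$-Reifenberg flat, then $|u|\le Cd^\alpha$ and
\[
|u(x,t)-u(y,t')|\le C\big(|x-y|^\alpha+|t-t'|^{\alpha/(2s)}\big)\qquad\text{in }Q_1,
\]
where $C=C(n,s,p,\alpha,\beta,\Lambda,R_0,K)$.
\end{theorem}

\begin{remark}
For bounded $f$, this extends the H\"older estimate of \cite{BKS} to the evolution equation. By \cite[Section 6]{BKS}, $d^{-1/2}$ is locally integrable in space when $\delta$ is small. Hence, for any given $q<\infty$, the quotient $u(\cdot,t)/d^s$ is bounded in $L^q(\Omega_t\cap B_1)$ uniformly in $t\in(-1,0]$, provided $\delta$ is small in terms of $n,s,p,q$.
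\end{remark}

Finally, nontrivial nonnegative solutions vanish exactly to order $s$.

\begin{theorem}\label{thm.hopf}
In the setting of Theorem \ref{thm.main}, assume that $\beta>\max\{1,p-1\}/(sp)$, as is the case for cylinders. Let $u\ge0$ in $\R^n\times(-2,0]$ and $f\ge0$. If $t_0\in(-1,0]$ and $u(\cdot,t_0)\not\equiv0$ in $B_2$, then $u(\cdot,t_0)/d(\cdot,t_0)^s>0$ on $\overline{\Omega_{t_0}}\cap B_1$.
\end{theorem}

\begin{remark}\label{rem.wave}
The conditions on $\beta$ cannot be relaxed in general. Let $p\ne2$ and $b=(sp-1)/(p-2)$, and suppose $0<b<sp/(p-1)$. By homogeneity, $(-\Delta_p)^s(x_n)_+^b=c_b\,x_n^{b-1}$ in $\{x_n>0\}$ for some constant $c_b$. Thus
\[
u(x,t)=(x_n-c_bt/b)_+^b
\]
solves \eqref{eq.main} with $f=0$ in a half-space moving at constant speed, for which $\beta=1$.
\begin{itemize}
\item[(i)] For $\beta=1$, the restriction in \eqref{eq.motion} reads $s>1/\pmin$. If $p>2$ and $1/p<s<1/2$, or if $p<2$ and $1/2<s<1/p$, then $0<b<s$. So Theorems \ref{thm.main} and \ref{thm.reif} fail just below this threshold, for every $p\ne2$.
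\item[(ii)] For $\beta=1$ and $p>2$, Theorem \ref{thm.hopf} requires $s>(p-1)/p$. If $1/2<s<(p-1)/p$, then $s<b<sp/(p-1)$. In this range Theorem \ref{thm.main} holds, but the Hopf lemma fails.
\end{itemize}
\end{remark}

\subsection{Techniques}
Let $\rho(x)=(x_n)_+^s$. In \cite{BKS}, a solution in a domain that is $\delta$-flat at one scale is cut off and then approximated by a half-space solution, with an error that tends to zero with $\delta$ by compactness. We need a parabolic version of this step with a rate. After normalization, Proposition \ref{prop.approx} gives
\begin{equation}\label{eq.idea}
|u(x,0)-m\rho(x)|\le C\big(\delta^s+|x|^{s+\gamma}\big)\qquad\text{for some }m\in\R .
\end{equation}
A simpler bound of the same kind, applied at all scales, yields $|u|\le Cd^\alpha$ for every $\alpha<s$. In a $C^{1,\kappa}$ domain, the flatness at scale $r$ is a power of $r$. We then apply \eqref{eq.idea} at scale $r$ and use it only on a ball whose radius is a slightly higher power of $r$. The gain absorbs the loss $s-\alpha$. As in \cite{BKS}, interior estimates at the scale of $d$ complete the proof.

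To prove \eqref{eq.idea}, we trap $u$ between $a\rho-\eta$ and $b\rho+\eta$ and shrink the interval $[a,b]$ on a sequence of cylinders. The constant $\eta\approx\delta^s$ accounts for the rough boundary. Since the equation does not see additive constants, $\eta$ does not grow during the iteration. Shrinking the interval is Krylov's method, adapted to nonlocal operators in \cite{RS14,IMS20}. The cylinders are intrinsic in the sense of DiBenedetto \cite{DiB}, with length determined by $\max\{|a|,|b|\}$.

An endpoint of $[a,b]$ that is far from zero can be improved by deforming the profile $\rho$. The computation behind this comes from \cite{IMS16,IMS20}, and the time-dependent barrier is in the spirit of \cite{Sil,CLD}. Near a zero endpoint the equation degenerates and this argument fails. In that case we show that either the other endpoint improves, or $u$ is uniformly close to a nonzero multiple of $\rho$. In the second alternative we first prove that $u$ has a sign, using an idea from \cite{RS19}, and then that it has a definite slope.

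\section{Preliminaries}

\subsection{Notation}
A constant is \emph{universal} if it depends only on $n,s,p$. In Sections 2--4, $c$ and $C$ are universal unless stated otherwise. We write $x=(x',x_n)$, $\rho(x)=(x_n)_+^s$ and $\cL=(-\Delta_p)^s$. For $a\in\R$ and $b>0$ we have
\begin{equation}\label{eq.J}
c\,b(|a|+b)^{p-2}\le|J(a\pm b)-J(a)|\le C\,b(|a|+b)^{p-2}.
\end{equation}

If $\partial_tu+\cL u=f$, and $r,S>0$, then
\begin{equation}\label{eq.scale}
v(x,t)=\frac{u(z+rx,t_0+Tt)}{S},\qquad T=r^{sp}S^{2-p},
\end{equation}
solves the same equation with right-hand side $r^{sp}S^{1-p}f(z+rx,t_0+Tt)$. The equation is also invariant under rotations, under adding constants to $u$, and under $(u,f)\mapsto(-u,-f)$.

We use the localization device of \cite[Section 2]{BKS} in the following form, which is immediate from \eqref{eq.weak}. If $\tilde u=u$ in a ball $B$ for all times, then on compact subsets of $B$ the function $\tilde u$ solves the equation of $u$ with $f$ replaced by
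\begin{equation}\label{eq.loc}
f(x,t)+\int_{\R^n\setminus B}\frac{J(u(x,t)-\tilde u(y,t))-J(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\,dy .
\end{equation}

\subsection{Flatness in time and interior estimates}

\begin{lemma}\label{lem.flat}
Let $\Omega_{t_0}$ be $\delta$-flat in $B_{2r}(z)$ in the direction $\nu$, and let $\delta'=2\delta+\Lambda T^\beta/r<1$. Then, for $|t-t_0|\le T$, the set $\Omega_t$ is $\delta'$-flat in $B_r(z)$ in the direction $\nu$.
\end{lemma}

\begin{proof}
Let $x\in B_r(z)$. If $(x-z)\cdot\nu>\delta'r$, then $\bar d(x,t_0)>\Lambda T^\beta$, so $\bar d(x,t)>0$ by \eqref{eq.motion}. If $(x-z)\cdot\nu\le-\delta'r$, then $\bar d(x,t_0)\le-\Lambda T^\beta$, so $\bar d(x,t)\le0$.
\end{proof}

The only regularity theorem that we import is the interior estimate of \cite{Tav} for $p\ge2$ and of \cite{GLT} for $1<p<2$; see also \cite{BLS}. It states that a bounded weak solution with bounded right-hand side is locally $C^\alpha$ in space for every $\alpha<\min\{1,sp/(p-1)\}$. The estimate is locally uniform in time and depends only on $n,s,p,\alpha$ and the bounds for $u$ and $f$. By \eqref{eq.loc}, the global bound for $u$ may be replaced by a local bound and a tail bound.

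\begin{lemma}\label{lem.int}
Let $u$ be a weak solution in $Q_2$ satisfying \eqref{eq.K}. Then \eqref{eq.Cs} holds with $C=C(n,s,p,K)$.
\end{lemma}

\begin{proof}
Since $s<\min\{1,sp/(p-1)\}$, the quoted result bounds $u(\cdot,t)$ in $C^s(B_{3/2})$ for $t\in(-1,0]$. Let $x\in B_1$ and $r\le1/4$. We test \eqref{eq.weak} with a standard mollifier $\zeta$ of width $r$ centered at $x$. Since
\[
\int_{\R^n}|z|^{s(p-1)}\min\{|z|/r,1\}\,|z|^{-n-sp}\,dz=Cr^{-s},
\]
we get $|\int(u(\cdot,t)-u(\cdot,t'))\zeta|\le C|t-t'|r^{-s}$. Hence $|u(x,t)-u(x,t')|\le C(r^s+|t-t'|r^{-s})$. Now take $r=|t-t'|^{1/(2s)}/4$.
\end{proof}

We always use the representative of $u$ that is continuous in $D\cap Q_2$ and zero at every point of $Q_2\setminus D$.

\subsection{Barriers}
Let $G\in L^{p-1}_{sp}$ be $C^2$, with $\nabla G\ne0$, near a compact set. The function $J(\nabla G(x)\cdot z)$ is odd in $z$. For small $z$ and $e=\nabla G(x)/|\nabla G(x)|$, inequality \eqref{eq.J} gives
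\[
|J(G(x)-G(x+z))+J(\nabla G(x)\cdot z)|\le C_G|z|^p\big(1+|e\cdot z/|z||^{p-2}\big).
\]
The right-hand side is integrable against $|z|^{-n-sp}$ near the origin. So the principal value $\cL G$ converges uniformly on the compact set.

We also use $G=|x|^{p'}$, where $p'=p/(p-1)$, as in \cite{KKL}. For $x\in B_1$, its truncated integrals over $|z|<1$ are uniformly bounded. Indeed, the part $|z|<|x|/2$ is $O(|x|^{p-sp})$ by scaling, and for $|z|\ge|x|/2$ the integrand is $O(|z|^{p-n-sp})$.

The next lemma is a quantitative form of a computation in \cite{IMS16,IMS20}.

\begin{lemma}\label{lem.barrier}\,
\begin{itemize}
\item[(a)] If $g\in C^2(\R^n)$ and $|\nabla g-e_n|+|D^2g|\le\lambda\le1/2$, then $|\cL g_+^s|\le C\lambda$ in $\{g>0\}$.
\item[(b)] If $\varphi\in C_c^\infty(\R^n)$ and $|\lambda|\le c_\varphi$, then $|\cL((1+\lambda\varphi)\rho)|\le C_\varphi|\lambda|$ in $\{x_n>0\}$.
\item[(c)] If $3/4\le R\le1$, then $|\cL(R-|x|)_+^s|\le C$ in $\{1/8\le|x|<R\}$.
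\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $\Phi(x)=(x',g(x))$ is a diffeomorphism of $\R^n$, and $\Psi=\Phi^{-1}$ satisfies $|D\Psi-I|+|D^2\Psi|\le C\lambda$. Fix $x$ with $g(x)>0$, and put $X=\Phi(x)$ and $P=D\Psi(X)$. The substitution $Y=\Phi(y)$ gives
\[
\cL g_+^s(x)=p.v.\int J(\rho(X)-\rho(Y))\frac{\det D\Psi(Y)}{|\Psi(X)-\Psi(Y)|^{n+sp}}\,dY .
\]
Here we may excise the symmetric sets $X+P^{-1}B_\eps$. Indeed, they differ from $\Phi(B_\eps(x))$ by a set of measure $O(\eps^{n+1})$, on which the integrand is $O(\eps^{p-1-n-sp})$. Next,
\[
\Big|\frac{\det D\Psi(Y)}{|\Psi(X)-\Psi(Y)|^{n+sp}}-\frac{\det P}{|P(X-Y)|^{n+sp}}\Big|\le C\lambda\frac{\min\{1,|X-Y|\}}{|X-Y|^{n+sp}} .
\]
The second kernel is even and homogeneous. After symmetrizing and integrating in $Y'$, its contribution is a multiple of
\[
p.v.\int_\R J(X_n^s-y_+^s)\,|X_n-y|^{-1-sp}\,dy ,
\]
which vanishes by \cite[Section 3]{IMS16}. Since $|\rho(X)-\rho(Y)|\le|X-Y|^s$, the remainder is at most $C\lambda\int\min\{1,|Z|\}|Z|^{-n-s}\,dZ\le C\lambda$.

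(b) Apply (a) to $g=x_n(1+\lambda\varphi)^{1/s}$.

(c) Away from the sphere $|x|=R$, the function is smooth with nonzero gradient. Near a point of the sphere, we make a rigid motion and dilate by a large universal factor. Then $R-|x|$ becomes a multiple of a function that is as close as we wish to $x_n$ in $C^2(B_4)$. We glue this function to $x_n$ outside $B_2$ and apply (a) in $B_1$. The modification changes $\cL$ in $B_1$ by a bounded amount.
\end{proof}

Let $U\Subset U'$ be bounded open sets and $I=[t_1,t_2]$. We call $H\in L^\infty(I;L^{p-1}_{sp})$ a \emph{barrier on $U\times I$} if $H$ is Lipschitz in $U'\times I$ and the truncated integrals defining $\cL H$ converge boundedly almost everywhere in $U\times I$. Outside $U'$, the function $H$ may be merely measurable.

\begin{lemma}\label{lem.comp}
Let $H$ be a barrier with $\partial_tH+\cL H\le f$ in $U\times I$. Assume that $H\le u$ in $(\R^n\setminus U)\times I$ and in $U\times\{t_1\}$. Suppose that $u$ is bounded in $U'\times I$ and that one of the following holds:
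\begin{itemize}
\item[(i)] $u$ is a weak solution in $U'\times I$;
\item[(ii)] $u$ is a solution of \eqref{eq.main}, $\overline{U'}\times I\subset Q_2$, and $H\le0$ in $(U\times I)\setminus D$.
\end{itemize}
Then $H\le u$ in $U\times I$. The same holds with all inequalities reversed.
\end{lemma}

\begin{proof}
In case (i), and in case (ii) under Definition \ref{def.sol}(a), the function $\zeta=(H-u)_+$ belongs to $L^p(I;W^{s,p}(\R^n))$. After Steklov averaging in time, it is admissible in \eqref{eq.weak}. We multiply the inequality for $H$ by $\zeta$, symmetrize the truncated integrals and pass to the limit. Subtracting the two relations and using
\[
\big(J(H(x)-H(y))-J(u(x)-u(y))\big)\big(\zeta(x)-\zeta(y)\big)\ge0,
\]
we find that $\int\zeta^2\,dx$ is nonincreasing in time. Hence $\zeta=0$.

Under Definition \ref{def.sol}(b), we use $\zeta=(H-u-\eps)_+$, whose support is a compact subset of $D$. We divide $I$ into short intervals, on each of which this support lies in a cylinder compactly contained in $D$. We then argue as before and let $\eps\to0$.
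\end{proof}

Twice below, $H$ fails to be Lipschitz at the edge of the support of a profile $g_+^s$, at points where $H\le0\le u$. There we apply the lemma to $H-\eps$ on the part of $U$ where $g_+^s>\eps$, and let $\eps\to0$.

\section{Regularity in flat domains}

This section proves one step of the oscillation decay, allowing an additive error near the flat boundary. Put
\[
\gamma_0=\frac{s}{2p},\qquad\Theta(x)=|x|^{\gamma_0}\rho(x)\one_{\{|x|\ge1\}} .
\]
Let $a<b$ satisfy $\max\{|a|,|b|\}=1$, and put $\omega=b-a$. Given $\delta>0$ and $0<\eps\le1$, we consider functions $v$ such that
\begin{gather}
\partial_tv+\cL v=g\ \text{ weakly in }Q_1\cap\{x_n>\delta/2\},\qquad|g|\le\eps\omega,\label{H1}\\
|v|\le\eta/2\ \text{ in }\{x_n\le\delta\}\times(-1,0],\qquad4\delta^s\le\eta\le\eps,\label{H2}\\
a\rho-\eps\omega\Theta-\eta\le v\le b\rho+\eps\omega\Theta+\eta\ \text{ in }\R^n\times(-1,0].\label{H3}
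\end{gather}
These conditions are invariant under $(v,a,b)\mapsto(-v,-b,-a)$.

We first improve an endpoint that is far from zero.

\begin{lemma}\label{lem.U}
There are universal constants $\tau\in(0,1/8)$ and $c_0>0$ such that the following holds for $0<\mu<\tau$ and $\eps\le c_0\mu^2$. Assume \eqref{H1}--\eqref{H3} and $|a|\ge1/2$. If the set
\[
E=\{v+\eta\ge a\rho+\mu\omega\}\cap\big(B_{1/2}\times(-2\tau,-\mu)\big)
\]
has measure at least $\mu$, then $v+\eta\ge(a+c_0\mu^3\omega)\rho$ in $B_{1/8}\times[-\mu/2,0]$.
\end{lemma}

\begin{proof}
Let
\[
U_1=B_{1/16}(\tfrac34e_n),\qquad B^*=B_{1/32}(\tfrac34e_n),\qquad U_2=B_{1/4}\cap\{x_n>\delta\}.
\]
Fix $\varphi_1\in C_c^\infty(U_1)$ and $\varphi_2\in C_c^\infty(B_{1/4})$ with values in $[0,1]$, such that $\varphi_1=1$ on $B^*$ and $\varphi_2=1$ on $B_{1/8}$.

\textbf{Step 1: The basic computation.} Let $F$ be measurable, with $F\subset B_{1/2}$ if $i=1$ and $F\subset B^*$ if $i=2$. We claim that there are universal $c_1\in(0,1/2)$ and $C_1\ge1$ such that, for $0\le k\le c_1$ and $0<\ell\le1$,
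\begin{equation}\label{eq.basic}
\cL\big((a+\omega k\varphi_i)\rho+\omega\ell\one_F-\eps\omega\Theta\big)\le\omega\big(C_1k+C_1\eps-c_1\ell|F|\big)\qquad\text{in }U_i .
\end{equation}
Write $G=(a+\omega k\varphi_i)\rho$. Since $1/2\le|a|\le1$, Lemma \ref{lem.barrier}(b) gives $|\cL G|\le C\omega k$. For $x\in U_i$ and $y\in F$, the numbers $x_n$ and $y_n$ differ by at least $3/16$, and the larger of them exceeds $1/2$. Hence $c\le|G(x)-G(y)|\le C$ if $c_1$ is small. By \eqref{eq.J}, raising $G$ by $\omega\ell$ on $F$ lowers $\cL G(x)$ by at least $c\,\omega\ell|F|$.

Subtracting $\eps\omega\Theta$ raises $\cL G(x)$ by at most
\[
C\eps\omega\int_{|y|\ge1,\,y_n>0}\Theta(y)\big(|G(x)-a\rho(y)|+\eps\omega\Theta(y)\big)^{p-2}|y|^{-n-sp}\,dy .
\]
If $p\ge2$, the integral is bounded because $\gamma_0(p-1)<s$. If $p<2$, we drop the term $\eps\omega\Theta(y)$ and use
\[
\sup_{A\in\R}\int_0^Ry^s|A-y^s|^{p-2}\,dy\le CR^{1+s(p-1)},
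\]
which follows by taking $y^s$ as the new variable. The shell $R/2\le|y|<R$ then contributes at most $CR^{\gamma_0-s}$, and this is summable over dyadic $R$. The claim follows.

\textbf{Step 2: A gain in the interior.} Let $E(t)$ be the slice of $E$ at time $t$. Put $\tau=1/(8(C_1+1))$ and
\[
k(t)=c_1\mu\int_{-2\tau}^t|E(t')|\,dt',\qquad m(t)=(C_1+1)\int_{-2\tau}^t(k(t')+\eps)\,dt' .
\]
Then $k\le c_1$. As $k$ is nondecreasing, $m\le(k+\eps)/4$ on $[-2\tau,0]$. Consider
\[
H=(a+\omega k(t)\varphi_1)\rho+\omega\mu\one_{E(t)}-\eps\omega\Theta-\omega m(t).
\]
By \eqref{H3}, $H\le v+\eta$ outside $U_1$ and at $t=-2\tau$. By \eqref{eq.basic}, in $U_1$ we have
\[
\partial_tH+\cL H\le\omega\big(k'-m'+C_1k+C_1\eps-c_1\mu|E(t)|\big)\le-\eps\omega\le g .
\]
So $H\le v+\eta$ by Lemma \ref{lem.comp}. On $B^*$ we have $\rho\ge1/2$, and for $t\ge-\mu$ we have $k\ge c_1\mu^2\ge2\eps$ if $c_0\le c_1/2$. Therefore
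\[
v+\eta\ge a\rho+\omega\ell\quad\text{in }B^*\times[-\mu,0],\qquad\text{where }\ell=c_1\mu^2/8 .
\]

\textbf{Step 3: A gain at the boundary.} For $t\in[-\mu,0]$ and a small $c_2>0$, let
\[
H=\big(a+\omega c_2\mu^2(t+\mu)\varphi_2\big)\rho+\omega\ell\one_{B^*}-\eps\omega\Theta .
\]
By Step 2, $H\le v+\eta$ outside $B_{1/4}$ and at $t=-\mu$. In $\{x_n\le\delta\}$, condition \eqref{H2} gives $H\le2\delta^s\le\eta/2\le v+\eta$. In $U_2$, \eqref{eq.basic} yields
\[
\partial_tH+\cL H\le\omega\big((1+C_1)c_2\mu^2+C_1\eps-c_1\ell|B^*|\big)\le-\eps\omega ,
\]
provided $c_2$ and $c_0$ are small. Thus $H\le v+\eta$, which is the assertion if $c_0\le c_2/2$.
\end{proof}

The next lemma turns an additive lower bound into a multiplicative one.

\begin{lemma}\label{lem.H}
There is a universal $\xi>0$ with the following property. Let $w$ be bounded in $B_4\times[-2,0]$, and let it be a weak solution in $(B_4\cap\{x_n>\delta/2\})\times[-2,0]$ with bounded right-hand side $g\ge-\xi$. Assume that, for $-2\le t\le0$,
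\[
w\ge\rho-\xi\ \text{ in }\R^n,\qquad w\ge\rho\ \text{ in }\{x_n\le\delta\}.
\]
Then $w\ge\frac34\rho$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The sign of $w$.} Fix $z=(z',0)$ with $|z'|\le2$. Define
\[
H=4\xi\,(x_n-|x'-z'|^2)-\xi(-1-t)_+\ \text{ in }B_2(z),\qquad H=\rho-\xi\ \text{ outside }B_2(z).
\]
Let $\xi\le1/20$. Then $H\le\rho$ everywhere, and $H\le\rho-\xi$ at $t=-2$. We also have $H\le\rho-\xi$ in $B_2(z)\setminus B_1(z)$ wherever $x_n>0$. Indeed, if $x_n\le1/2$, then $|x'-z'|^2\ge3/4$ and so $H\le-\xi$. If $x_n>1/2$, then $H\le8\xi\le\frac12-\xi$. Hence $H\le w$ outside $U=B_1(z)\cap\{x_n>\delta\}$ and at $t=-2$.

For $x\in B_1(z)$, the part of $\cL H(x)$ coming from $B_2(z)$ is $O(\xi^{p-1})$, because $x_n-|x'-z'|^2$ is smooth with nonzero gradient. As $\xi\to0$, the remaining part converges uniformly to
\[
-\int_{\R^n\setminus B_2(z)}\rho(y)^{p-1}|x-y|^{-n-sp}\,dy\le-c .
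\]
Thus $\partial_tH+\cL H\le-\xi$ in $U$ for small $\xi$, and $H\le w$ by Lemma \ref{lem.comp}. Evaluating on the line $x'=z'$ and varying $z'$, we get $w\ge0$ in $B_2\times[-1,0]$.

\textbf{Step 2: The slope of $w$.} Let $\varphi$ be smooth, with $0\le\varphi\le1$, $\varphi=0$ in $B_{1/2}$ and $\varphi=1$ outside $B_1$. Put $G=\frac34(x_n-\lambda\varphi)_+^s$. For $-1\le t\le0$, define
\[
H=G-\xi(-1-2t)_+\ \text{ in }B_2,\qquad H=\rho-\xi\ \text{ outside }B_2 .
\]
If $\xi\le\lambda^s/4$, then $G\le\max\{0,\rho-\xi\}$ in $B_2\setminus B_1$. With Step 1, this shows that $H\le w$ outside $U=B_1\cap\{x_n>\max\{\delta,\lambda\varphi\}\}$. The same inequality holds at $t=-1$. For $x\in U$, Lemma \ref{lem.barrier}(a) gives
\[
\cL H(x)\le C\lambda+\int_{\R^n\setminus B_2}\frac{J(G(x)-\rho(y)+\xi)-J(G(x)-G(y))}{|x-y|^{n+sp}}\,dy .
\]
As $\lambda,\xi\to0$, the integral converges, uniformly in $x\in B_1$, to
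\[
\int_{\R^n\setminus B_2}\frac{J(\frac34\rho(x)-\rho(y))-J(\frac34\rho(x)-\frac34\rho(y))}{|x-y|^{n+sp}}\,dy\le-c .
\]
We fix $\lambda$ small and then $\xi$ small, so that $\partial_tH+\cL H\le-\xi$ in $U$. Hence $H\le w$. Since $H=\frac34\rho$ in $Q_{1/2}$, the lemma follows.
\end{proof}

Together, the two lemmas cover every position of the interval $[a,b]$.

\begin{proposition}\label{prop.step}
There are universal $\eps,c_*,\theta_0\in(0,1)$ such that \eqref{H1}--\eqref{H3} imply one of the inequalities
\[
v+\eta\ge(a+c_*\omega)\rho\ \text{ in }Q_{\theta_0},\qquad v-\eta\le(b-c_*\omega)\rho\ \text{ in }Q_{\theta_0}.
\]
\end{proposition}

\begin{proof}
By symmetry we may assume $b=1$. We choose small universal constants $r$, $h$, $\mu$, $\eps$, in this order. Let
\[
W=B_{1/2}\times(-2\tau,-\mu),\qquad E=\{v-\eta\le\rho-\mu\omega\}\cap W .
\]
If $|E|\ge\mu$, then Lemma \ref{lem.U}, applied to $-v$, gives the second inequality. So assume $|E|<\mu$, and note that
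\begin{equation}\label{eq.offE}
v>\rho-\mu\omega\qquad\text{in }W\setminus E .
\end{equation}

\textbf{Case 1: $a\ge1/2$.} Since $\rho=a\rho+\omega\rho$, \eqref{eq.offE} gives $v\ge a\rho+\mu\omega$ on $(W\setminus E)\cap\{\rho\ge2\mu\}$. For small $\mu$ this set has measure at least $\mu$. Lemma \ref{lem.U} then gives the first inequality.

\textbf{Case 2: $a<1/2$.} Let $\xi$ be as in Lemma \ref{lem.H}. We first show that
\begin{equation}\label{eq.close}
v+\eta\ge\rho-\xi r^s\qquad\text{in }B_{1/3}\times[-\tau,0].
\end{equation}
Choose $h$ with $2(2h)^s\le\xi r^s$. Where $x_n<2h$, \eqref{eq.close} follows from $v+\eta\ge-\rho$.

Suppose now that $x_n\ge2h$. We require $\eps\le h^s$, so that $\delta\le h$. By \eqref{H1}, \eqref{H3} and Lemma \ref{lem.int}, $v$ has a modulus of continuity on $(B_{1/2}\cap\{x_n\ge h\})\times[-2\tau,0]$ that depends only on $h,n,s,p$. Take $\ell=C\mu^{1/(n+1)}$. For small $\mu$, the cylinder $B_\ell(x)\times(t-\mu-\ell,t-\mu)$ lies in $W\cap\{x_n\ge h\}$ and has measure larger than $\mu$. It therefore contains a point at which \eqref{eq.offE} holds. Since $\omega\le2$, we obtain \eqref{eq.close} once $\mu$ is small in terms of $r$ and $h$.

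Let $r\le1/20$, $2r^{2s}\le\tau$ and $\eps\le r^s$. Set
\[
w_0(x,t)=r^{-s}\big(v(rx,r^{2s}t)+\eta\big),\qquad w=\max\{w_0,\rho-\xi\}.
\]
By \eqref{eq.close}, $w=w_0$ in $B_{1/(3r)}\times[-2,0]$. By \eqref{H2}, $w\ge\rho$ in $\{x_n\le\delta/r\}$. By \eqref{H3}, $|w_0|\le C$ in $B_4$, and $|w_0(y,t)|\le C|y|^s(r|y|)^{\gamma_0}$ for $|y|\ge1/(3r)$. Hence \eqref{eq.scale} and \eqref{eq.loc} show that $w$ solves the equation in $B_4\cap\{x_n>\delta/(2r)\}$, with a right-hand side bounded by
\[
2r^s+C\int_{|y|\ge1/(3r)}\big(|y|^s(r|y|)^{\gamma_0}\big)^{p-1}|y|^{-n-sp}\,dy\le Cr^s .
\]
The last constant does not depend on $r,h,\mu,\eps$. We fix $r$ so that $Cr^s\le\xi$. Lemma \ref{lem.H} then gives $v+\eta\ge\frac34\rho$ in $B_{r/2}\times(-r^{2s}/2,0]$. Since $a+\omega/8\le3/4$, the first inequality follows.
\end{proof}

\section{Comparison estimates}

We now compare a solution in an almost flat domain with the profile $\rho$. In this section $u$ solves \eqref{eq.main} with $Q_1$ in place of $Q_2$, and $0<\delta<1$. We assume that, for all $t\in(-1,0]$,
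\begin{equation}\label{eq.norm}
\Omega_t\text{ is $\delta$-flat in $B_1$ in the direction }e_n,\qquad|u(x,t)|\le\max\{1,|x|^s\}\ \text{ in }\R^n,\qquad|f|\le1 .
\end{equation}

\begin{lemma}\label{lem.upper}
There is a universal $C_0\ge1$ such that $|u|\le C_0(\rho+\delta^s)$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $u$ from above. We may assume $\delta<1/100$, and we need only consider points with $-\delta<x_n<1/100$. Each such point of $B_{1/2}$ lies in $B_{1/16}(z)$ for some $z=(z',-2\delta)$ with $|z'|<1/2$.

Let $\varphi$ be smooth, with $0\le\varphi\le1$, $\varphi=0$ in $B_{1/16}(z)$ and $\varphi=1$ outside $B_{1/8}(z)$. Put
\[
G=(x_n+2\delta+\lambda\varphi)_+^s,\qquad k(t)=(-2-4t)_+ .
\]
For $-3/4\le t\le0$, let $H=MG+k(t)$ in $B_{1/4}(z)$ and $H=u$ elsewhere. Let $U=B_{1/8}(z)\cap\{x_n>-\delta\}$, and note that $G$ is smooth near $\overline U$. If $M\lambda^s\ge1$, then $H\ge u$ outside $U$. Indeed, within $B_{1/4}(z)\setminus U$, either $u=0$ or $MG\ge1$. Also $H\ge u$ at $t=-3/4$, and $H\ge0$ in $U$.

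For $x\in U$, Lemma \ref{lem.barrier}(a) gives
\[
M^{1-p}\cL H(x)\ge-C\lambda+\int_{\R^n\setminus B_{1/4}(z)}\frac{J\big(G(x)+(k(t)-u(y,t))/M\big)-J(G(x)-G(y))}{|x-y|^{n+sp}}\,dy .
\]
As $M\to\infty$, the integral converges uniformly to the one with numerator $J(G(x))-J(G(x)-G(y))$. This numerator is nonnegative. It is at least $c$ for $y\in B_1(z)$ with $y_n-z_n\ge1/2$, where $c$ is independent of $\lambda$. So we can fix $\lambda$ small and then $M$ large to get $\cL H\ge5$. Hence $\partial_tH+\cL H\ge1\ge f$ in $U$.

Lemma \ref{lem.comp}(ii) now gives $u\le M(x_n+2\delta)_+^s$ in $B_{1/16}(z)\times[-1/2,0]$.
\end{proof}

\begin{proposition}\label{prop.approx}
There is a universal $\gamma_1\in(0,s)$ such that, under \eqref{eq.norm}, some $m\in[-C_0,C_0]$ satisfies
\[
|u(x,0)-m\rho(x)|\le C\big(\delta^s+|x|^{s+\gamma_1}\big)\qquad\text{for all }x\in B_{1/2}.
\]
\end{proposition}

\begin{proof}
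\textbf{Step 1: Localization.} Let $w=u\one_{B_{1/2}}$ and $\eta=8C_0\delta^s$. By \eqref{eq.loc}, $w$ is a weak solution in $(B_{1/4}\cap\{x_n>\delta\})\times(-1/2,0]$, with a right-hand side $\tilde f$ such that $|\tilde f|\le C$. By Lemma \ref{lem.upper}, for $-1/2<t\le0$,
\begin{equation}\label{eq.start}
|w|\le C_0\rho+\eta\ \text{ in }\R^n,\qquad|w|\le\eta/2\ \text{ in }\{x_n\le2\delta\},\qquad\eta\ge4C_0(2\delta)^s .
\end{equation}

Let $\eps,c_*,\theta_0$ be as in Proposition \ref{prop.step}. Choose $\theta\in(0,\theta_0]$ with $2^p\theta^{2s}\le\theta_0$. Then choose $\gamma_1\in(0,\gamma_0]$ such that
\[
1-\theta^{\gamma_1}\le\min\{c_*,1/4\},\qquad(y/\theta)^{\gamma_1}-1\le\eps y^{\gamma_0}\quad\text{for all }y\ge1 .
\]
Finally, fix a universal $r_0\le1/4$ with $r_0^{2s}C_0^{2-p}\le1/2$ and $r_0^s\|\tilde f\|_\infty\le\eps$. Put $r_j=r_0\theta^j$ and $\omega_j=2C_0\theta^{\gamma_1j}$.

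\textbf{Step 2: Iteration.} Starting from $[a_0,b_0]=[-C_0,C_0]$, we construct nested intervals $[a_j,b_j]$ of length $\omega_j$. Writing
\[
M_j=\max\{|a_j|,|b_j|\},\qquad T_j=r_j^{2s}M_j^{2-p},
\]
we require that $T_j$ decreases and that
\begin{equation}\label{eq.trap}
a_j\rho-\eta\le w\le b_j\rho+\eta\qquad\text{in }B_{r_j}\times(-T_j,0].
\end{equation}
We stop at the first index $N$ with $\eta>\eps M_Nr_N^s$. Such an index exists because $M_j\le C_0$. For $j=0$, \eqref{eq.trap} holds for all $x\in\R^n$ by \eqref{eq.start}.

Suppose that the intervals have been constructed up to an index $j$ at which we do not stop. We claim that
\[
v(x,t)=\frac{w(r_jx,T_jt)}{M_jr_j^s}
\]
satisfies \eqref{H1}--\eqref{H3}, with $a,b,\omega,\delta,\eta$ replaced by
\[
\frac{a_j}{M_j},\quad\frac{b_j}{M_j},\quad\frac{\omega_j}{M_j},\quad\frac{2\delta}{r_j},\quad\frac{\eta}{M_jr_j^s}.
\]

For \eqref{H1}, by \eqref{eq.scale} we need $r_j^s\|\tilde f\|_\infty\le\eps\omega_jM_j^{p-2}$. Since $\omega_j/2\le M_j\le C_0$, we have
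\[
\omega_jM_j^{p-2}\ge\theta^{\gamma_1j\max\{1,p-1\}}\ge\theta^{sj},
\]
so this follows from the choice of $r_0$. Condition \eqref{H2} follows from \eqref{eq.start} and the stopping rule.

For $|x|<1$, condition \eqref{H3} is \eqref{eq.trap}. For $|x|\ge1$, choose $i<j$ with $r_{i+1}\le r_j|x|<r_i$, or $i=0$ if $r_j|x|\ge r_0$. Then \eqref{eq.trap} with index $i$ applies at $(r_jx,T_jt)$. As the intervals are nested,
\[
\max\{a_j-a_i,\,b_i-b_j\}\le\omega_i-\omega_j\le\omega_j\big((|x|/\theta)^{\gamma_1}-1\big)\le\eps\omega_j|x|^{\gamma_0}.
\]
This proves the claim.

By Proposition \ref{prop.step}, we can move one endpoint inward by $(1-\theta^{\gamma_1})\omega_j$, and the resulting bounds hold in $B_{\theta_0r_j}\times(-\theta_0T_j,0]$. This defines $[a_{j+1},b_{j+1}]$. We have $M_j/2\le M_{j+1}\le M_j$, so $T_{j+1}\le2^p\theta^{2s}T_j\le\theta_0T_j$. Hence \eqref{eq.trap} holds for $j+1$.

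\textbf{Step 3: Conclusion.} Take $m\in[a_N,b_N]$. If $r_{j+1}\le|x|<r_j$ with $j<N$, then \eqref{eq.trap} gives
\[
|u(x,0)-m\rho(x)|\le\omega_j|x|^s+\eta\le C|x|^{s+\gamma_1}+\eta .
\]
If $|x|<r_N$, the left-hand side is at most $2M_Nr_N^s+\eta\le(1+2/\eps)\eta$. For $|x|\ge r_0$ the estimate is trivial.
\end{proof}

\section{Boundary regularity in nonsmooth domains}\label{sec.reif}

We return to a solution of \eqref{eq.main} satisfying \eqref{eq.K}. From now on, constants may depend on all the parameters listed in the theorem being proved. An estimate holds \emph{locally} if it holds in $Q_R$ for every $R<2$, with a constant depending also on $R$. Replacing $u$ by $u\one_{B_2}$ and using \eqref{eq.loc}, we may assume that $|u|\le K$ in $\R^n\times(-2,0]$ and that $f$ is locally bounded.

For $0<\alpha\le s$, the time scale attached to the growth rate $r^\alpha$ is $r^\sigma$, where
\begin{equation}\label{eq.sigma}
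\sigma=\sigma(\alpha)=sp+\alpha(2-p).
\end{equation}
This number lies between $sp$ and $2s$. In particular $\sigma\ge s\pmin$, so $\beta\sigma>1$. We also have $\sigma\ge2\alpha$.

\begin{lemma}\label{lem.growth}
For $0<\alpha<s$ there is $\delta=\delta(n,s,p,\alpha)>0$ such that $|u|\le Cd^\alpha$ locally, provided every $\Omega_t$ is $(\delta,R_0)$-Reifenberg flat.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1/2)$ with $2C_0\theta^s\le\theta^\alpha$ and $\theta^\sigma\le1/2$, and put $\delta=\theta/3$. Fix $R<2$ and $(z,t_0)\in Q_R$ with $z\in\partial\Omega_{t_0}$. For a small $r_0$ to be chosen, let
\[
S(r)=K\Big(\frac{r}{\theta r_0}\Big)^\alpha,\qquad T(r)=r^{sp}S(r)^{2-p}=T(r_0)\Big(\frac r{r_0}\Big)^\sigma .
\]
For $r\le r_0\le1$ we have $T(r)\le Cr^{s\pmin}$, with $C$ independent of $r_0$. We also have $r^{sp}S(r)^{1-p}\le r_0^{sp}$. Since $\beta s\pmin>1$, we can fix $r_0\le R_0/2$, independently of $(z,t_0)$, so that the following holds for all $r\le r_0$:
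\begin{itemize}
\item the cylinder $B_r(z)\times(t_0-T(r),t_0]$ lies in $Q_{(R+2)/2}$;
\item $r^{sp}S(r)^{1-p}|f|\le1$ in this cylinder;
\item $\Lambda T(r)^\beta\le\delta r$.
\end{itemize}

We claim that, for all $r>0$,
\begin{equation}\label{eq.claim}
|u(x,t)|\le S(r)\qquad\text{if }|x-z|<r\text{ and }\max\{-2,t_0-T(r)\}<t\le t_0 .
\end{equation}
This is clear for $r\ge\theta r_0$. Suppose it holds for all radii at least $\theta^jr_0$, where $j\ge1$, and let $\theta^jr_0\le r\le\theta^{j-1}r_0$. Define $v$ by \eqref{eq.scale} with $S=S(r)$. The induction hypothesis gives $|v|\le\max\{1,|x|^\alpha\}$ for $-1<t\le0$. By Lemma \ref{lem.flat}, after a rotation $v$ satisfies \eqref{eq.norm} with flatness $3\delta=\theta$. Lemma \ref{lem.upper} now yields
\[
|v|\le2C_0\theta^s\le\theta^\alpha\qquad\text{in }B_\theta\times(-1/2,0].
\]
Since $T(\theta r)\le T(r)/2$, this is \eqref{eq.claim} for the radius $\theta r$. The claim follows by induction.

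If $d(x,t_0)$ is small, we apply \eqref{eq.claim} with $z$ a nearest boundary point to $x$. Otherwise we use $|u|\le K$.
\end{proof}

The next lemma combines boundary decay with the interior estimate.

\begin{lemma}\label{lem.whitney}
Let $0<\alpha\le s$, and suppose that $|u|\le Cd^\alpha$ locally. Then, locally,
\[
|u(x,t)-u(y,t')|\le C\big(|x-y|^\alpha+|t-t'|^{\alpha/\sigma}\big).
\]
\end{lemma}

\begin{proof}
Let $t'\le t$ and $\ell=|x-y|+|t-t'|^{1/\sigma}$. Fix a small $r_0$ and put $r=\min\{d(x,t)/4,r_0\}$. We may assume $\ell<r_0$. Since $\beta\sigma>1$, \eqref{eq.motion} gives $|d(x,t)-d(y,t')|\le2\ell$. If $\ell\ge r$, then $d(x,t)\le4\ell$, and both values of $u$ are bounded by $C\ell^\alpha$.

Suppose that $\ell<r$. By \eqref{eq.motion}, the cylinder $B_{2r}(x)\times(t-2r^\sigma,t]$ lies in $D$. The function
\[
v(X,\tau)=r^{-\alpha}u(x+rX,t+r^\sigma\tau)
\]
is therefore a weak solution in $Q_2$, with bounded right-hand side. The decay of $u$ and the bound $|u|\le K$ give $|v|\le C(1+|X|)^\alpha$ in $\R^n\times(-2,0]$. By Lemma \ref{lem.int} and the inequality $\sigma\ge2\alpha$,
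\[
|u(x,t)-u(y,t')|\le Cr^\alpha\big((\ell/r)^s+(\ell/r)^{\sigma/2}\big)\le C\ell^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.reif}]
As $\alpha'\to s$ we have $\alpha'/\sigma(\alpha')\to1/2$. Choose $\alpha'\in(\alpha,s)$ with $\alpha'/\sigma(\alpha')\ge\alpha/(2s)$, and apply Lemmas \ref{lem.growth} and \ref{lem.whitney} with exponent $\alpha'$.
\end{proof}

\section{Sharp boundary regularity in $C^{1,\kappa}$ domains}

We keep the conventions of Section \ref{sec.reif}, and we assume that every $\Omega_t$ is $C^{1,\kappa}$ with constants $(\Lambda,R_0)$.

\subsection{H\"older continuity of $u/d^s$}
We begin with an expansion at each boundary point.

\begin{lemma}\label{lem.exp}
There is $\gamma_2=\gamma_2(n,s,p,\kappa,\beta)>0$ such that the following holds locally. For each $z\in\partial\Omega_{t_0}$ there is a number $m(z,t_0)$, with $|m(z,t_0)|\le C$, such that
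\begin{equation}\label{eq.exp}
|u(y,t_0)-m(z,t_0)\,d(y,t_0)^s|\le C|y-z|^{s+\gamma_2}.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
\kappa_0=\min\{\kappa,\beta s\pmin-1\},\qquad\alpha=s-\kappa_0\gamma_1/4 .
\]
For any $\delta>0$, the sets $\Omega_t$ are $\delta$-Reifenberg flat at small scales. So $|u|\le Cd^\alpha$ locally, by Lemma \ref{lem.growth}.

Let $\nu$ be the direction at $z$ given by Definition \ref{def.flat}. For small $r$, define $v$ by \eqref{eq.scale} with $S=C_1r^\alpha$, so that $T\le Cr^{s\pmin}$. By \eqref{eq.motion}, $d(z+rx,t_0+Tt)\le r(1+|x|)$ for $-1<t\le0$. Hence $|v|\le\max\{1,|x|^s\}$ if $C_1$ is large. The rescaled right-hand side is at most $1$ for small $r$. By Lemma \ref{lem.flat}, after a rotation \eqref{eq.norm} holds with $\delta\le Cr^{\kappa_0}$.

Proposition \ref{prop.approx} thus provides a number $m$, depending on $r$, such that
\[
\big|u(y,t_0)-m((y-z)\cdot\nu)_+^s\big|\le Cr^\alpha\big(r^{\kappa_0s}+(|y-z|/r)^{s+\gamma_1}\big)\qquad\text{for }|y-z|<r/2 .
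\]
We use this only for $|y-z|\le R$, where $R=r^{1+\kappa_0/2}$, and we write $m_R$ for $m$. Since $\gamma_1\le s$, the right-hand side is then at most
\[
Cr^{\alpha+\kappa_0(s+\gamma_1)/2}=CR^s\,r^{\kappa_0\gamma_1/4}=CR^{s+\gamma'},\qquad\gamma'=\frac{\kappa_0\gamma_1}{4+2\kappa_0}.
\]
Evaluating at $y=z+\frac R2\nu$ gives $|m_R-m_{R'}|\le CR^{\gamma'}$ for $R/2\le R'\le R$. Therefore $m_R$ converges as $R\to0$ to a limit $m(z,t_0)$, with $|m_R-m(z,t_0)|\le CR^{\gamma'}$. The limit is bounded, because $m_R$ is bounded for a fixed value of $R$.

Finally, flatness in $B_{3|y-z|}(z)$ gives $|d(y,t_0)-((y-z)\cdot\nu)_+|\le C|y-z|^{1+\kappa}$. So \eqref{eq.exp} holds for small $|y-z|$, with $\gamma_2=\min\{\gamma',s\kappa\}$. For the other $y$ it follows from the boundedness of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $w=u/d^s$. Applying \eqref{eq.exp} with $z$ a nearest boundary point to $x$, we find that, locally and for small $d(x,t)$,
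\begin{equation}\label{eq.normal}
|w(x,t)-m(z,t)|\le Cd(x,t)^{\gamma_2}.
\end{equation}
In particular $|u|\le Cd^s$ locally. Lemma \ref{lem.whitney} with $\alpha=s$ and $\sigma=2s$ then gives \eqref{eq.Cs}, locally.

Let $P=(x,t)$ and $P'=(x',t')$ be points of $D\cap Q_{3/2}$, and put $\ell=|x-x'|^s+|t-t'|^{1/2}$. Here $x'$ denotes a point of $\R^n$. Since $\beta s>1/2$, \eqref{eq.motion} gives $|d(P)^s-d(P')^s|\le C\ell$. With \eqref{eq.Cs} and the bound for $w$, this implies
\begin{equation}\label{eq.far}
|w(P)-w(P')|\le\frac{C\ell}{\max\{d(P),d(P')\}^s}.
\end{equation}

Now let $P,P'\in D\cap Q_1$. We may assume that $\ell$ is small. Put $R=\ell^{1/(2s)}$. If $\max\{d(P),d(P')\}\ge R$, then \eqref{eq.far} gives $|w(P)-w(P')|\le C\ell^{1/2}$.

Otherwise, let $z\in\partial\Omega_t$ and $z'\in\partial\Omega_{t'}$ be nearest points to $x$ and $x'$. Let $y=z+R\nu$, where $\nu$ is the direction at $z$ at time $t$. Then $d(y,t)\ge R/2$, $d(y,t')\ge R/4$ and $|y-z'|\le4R$. By \eqref{eq.exp},
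\[
|w(y,t)-m(z,t)|+|w(y,t')-m(z',t')|\le CR^{\gamma_2}.
\]
By \eqref{eq.far}, $|w(y,t)-w(y,t')|\le C\ell^{1/2}$. Together with \eqref{eq.normal}, these bounds give
\[
|w(P)-w(P')|\le C\big(\ell^{\gamma_2/(2s)}+\ell^{1/2}\big).
\]
So $w$ is H\"older continuous. Its extension equals $m(z,t)$ at a boundary point $(z,t)$.
\end{proof}

\subsection{The Hopf lemma}
We prove a lower bound with an exponent slightly larger than $s$. This is incompatible with \eqref{eq.exp} unless $m\ne0$.

\begin{proof}[Proof of Theorem \ref{thm.hopf}]
Here we work with the original $u$ and $f$, without truncation. By continuity, there are a ball $B_*\Subset\Omega_{t_0}\cap B_2$ and constants $c_*,T_*>0$ such that $u\ge c_*$ in $B_*\times[t_0-T_*,t_0]$.

\textbf{Step 1: An interior lower bound.} Let $y\in B_{3/2}\setminus\overline{B_*}$. For small $r$, put
\[
S=c_5\,r^{sp/(p-1)},\qquad T=r^{sp}S^{2-p}=c_5^{2-p}r^{sp/(p-1)} .
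\]
Assume that $\overline{B_{r/2}(y)}\times[t_0-4T,t_0]\subset D$, that $\overline{B_{r/2}(y)}\cap\overline{B_*}=\emptyset$, and that $4T\le T_*$ and $8S\le c_*$. Define
\[
H=4S\Big(\frac{t-t_0+4T}{4T}-\Big|\frac{4(x-y)}{r}\Big|^{p'}\Big)\ \text{ in }B_{r/2}(y),\qquad H=c_*\one_{B_*}\ \text{ elsewhere}.
\]
Then $H\le u$ outside $B_{r/4}(y)$ and at $t=t_0-4T$. In $B_{r/4}(y)$ we have
\[
\partial_tH+\cL H\le CS^{p-1}r^{-sp}-c'=Cc_5^{p-1}-c',
\]
where $c'>0$ is the contribution of $B_*$ and does not depend on $y$ or $r$. We fix $c_5$ so that the right-hand side is negative. Lemma \ref{lem.comp} then gives
\begin{equation}\label{eq.seed}
u\ge S\qquad\text{in }B_{r/8}(y)\times[t_0-T,t_0].
\end{equation}
In particular, $u(\cdot,t_0)>0$ in $\Omega_{t_0}\cap B_1$.

\textbf{Step 2: A chain of cylinders.} Let $z\in\partial\Omega_{t_0}\cap B_1$, with direction $\nu$. Fix $\alpha$ with
\[
s<\alpha<\min\{s+\gamma_2,\ sp/(p-1)\}.
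\]
For small $\theta$ and $r_0$, chosen in this order, put
\[
r_j=r_0\theta^j,\qquad S_j=c_5\,r_0^{sp/(p-1)}\theta^{\alpha j},\qquad T_j=r_j^{sp}S_j^{2-p}.
\]
Since $c_5r_j^{sp/(p-1)}\le S_j\le1$, we have $T_j\le Cr_j^{sp/\max\{1,p-1\}}$, with $C$ independent of $r_0$. By the hypothesis on $\beta$ and Lemma \ref{lem.flat}, for small $r_0$ and all $j$,
\begin{equation}\label{eq.room}
B_{3r_j}(z)\cap\{(x-z)\cdot\nu>\theta r_j/8\}\subset\Omega_t\qquad\text{for }t_0-4T_j\le t\le t_0 .
\end{equation}
We claim that
\begin{equation}\label{eq.chain}
u\ge S_j\qquad\text{in }B_{r_j/8}(z+r_j\nu)\times[t_0-T_j,t_0].
\end{equation}
For $j=0$ this is \eqref{eq.seed}, which applies thanks to \eqref{eq.room}.

Assume \eqref{eq.chain} for some $j$. Rescale by \eqref{eq.scale} with $r=r_j$ and $S=S_j$, and rotate so that $\nu=e_n$. The resulting function $v\ge0$ satisfies $v\ge1$ in $B_{1/8}(e_n)\times[-1,0]$. Let
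\[
\psi=(1-\theta/4-|x-e_n|)_+^s,\qquad H=\lambda(t+1)\psi+\tfrac12\one_{B_{1/16}(e_n)} ,
\]
where $\lambda\le1/2$, and let $U=\{1/8<|x-e_n|<1-\theta/4\}$. By \eqref{eq.room}, $v$ solves the equation near $\overline U$, with nonnegative right-hand side. We have $H\le v$ outside $U$ and at $t=-1$. By Lemma \ref{lem.barrier}(c) and \eqref{eq.J},
\[
\partial_tH+\cL H\le\lambda+C\lambda^{p-1}-c\le0\qquad\text{in }U,
\]
for a small universal $\lambda$. Hence $H\le v$. In particular,
\[
v\ge\frac\lambda2\Big(\frac\theta2\Big)^s\ge\theta^\alpha\qquad\text{in }B_{\theta/8}(\theta e_n)\times[-1/2,0],
\]
if $\theta$ is small. Moreover, $T_{j+1}/T_j=\theta^{sp+\alpha(2-p)}\le1/2$ for small $\theta$, since the exponent is positive. This proves \eqref{eq.chain} for $j+1$.

\textbf{Step 3: Conclusion.} By \eqref{eq.chain}, $u(z+r_j\nu,t_0)\ge c\,r_j^\alpha$ for all $j$, with $c>0$ independent of $j$. If $m(z,t_0)\le0$, then \eqref{eq.exp} would give $u(z+r_j\nu,t_0)\le Cr_j^{s+\gamma_2}$. This is impossible, because $\alpha<s+\gamma_2$. Hence $m(z,t_0)>0$.
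\end{proof}

\begin{thebibliography}{IMS20}
\small

\bibitem[BQ]{BQ} R.~Biswas and A.~Quaas, \emph{Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity}, arXiv:2611.07157.

\bibitem[BLS]{BLS} L.~Brasco, E.~Lindgren and M.~Str\"omqvist, \emph{Continuity of solutions to a nonlinear fractional diffusion equation}, J. Evol. Equ. 21 (2021).

\bibitem[BKS]{BKS} S.-S.~Byun, K.~Kim and K.~Song, \emph{Nonlinear nonlocal equations in Reifenberg flat domains}, arXiv preprint, August 2025.

\bibitem[CLD]{CLD} H.~Chang Lara and G.~D\'avila, \emph{Regularity for solutions of non local parabolic equations}, Calc. Var. Partial Differential Equations 49 (2014).

\bibitem[CD]{CD} Y.-Z.~Chen and E.~DiBenedetto, \emph{Boundary estimates for solutions of nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 395 (1989).

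\bibitem[DiB]{DiB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem[FR]{FR} X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Regularity theory for general stable operators: parabolic equations}, J. Funct. Anal. 272 (2017).

\bibitem[GLT]{GLT} P.~Garain, E.~Lindgren and A.~Tavakoli, \emph{Higher H\"older regularity for a subquadratic nonlocal parabolic equation}, J. Differential Equations 419 (2025).

\bibitem[GT]{GT} J.~Giacomoni and S.~Tiwari, \emph{Existence and global behavior of solutions to fractional $p$-Laplacian parabolic problems}, Electron. J. Differential Equations (2018).

\bibitem[GJS]{GJS} D.~Giovagnoli, D.~Jesus and L.~Silvestre, \emph{H\"older gradient estimates for fractional $p$-caloric functions}, arXiv:2609.20097.

\bibitem[IM24]{IM24} A.~Iannizzotto and S.~Mosconi, \emph{Fine boundary regularity for the singular fractional $p$-Laplacian}, J. Differential Equations 412 (2024).

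\bibitem[IM26]{IM26} A.~Iannizzotto and S.~Mosconi, \emph{On boundary regularity for the fractional $p$-Laplacian with unbounded reactions}, arXiv:2607.28436.

\bibitem[IMS16]{IMS16} A.~Iannizzotto, S.~Mosconi and M.~Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32 (2016).

\bibitem[IMS20]{IMS20} A.~Iannizzotto, S.~Mosconi and M.~Squassina, \emph{Fine boundary regularity for the degenerate fractional $p$-Laplacian}, J. Funct. Anal. 279 (2020).

\bibitem[KKL]{KKL} J.~Korvenp\"a\"a, T.~Kuusi and E.~Lindgren, \emph{Equivalence of solutions to fractional $p$-Laplace type equations}, J. Math. Pures Appl. 132 (2019).

\bibitem[Kuk]{Kuk} T.~Kukuljan, \emph{$C^{2,\alpha}$ regularity of free boundaries in parabolic non-local obstacle problems}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem[Lia]{Liao} N.~Liao, \emph{H\"older regularity for parabolic fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations 63 (2024).

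\bibitem[Lie]{Lie} G.~M.~Lieberman, \emph{Boundary and initial regularity for solutions of degenerate parabolic equations}, Nonlinear Anal. 20 (1993).

\bibitem[Nys]{Nys} K.~Nystr\"om, \emph{Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains}, arXiv:2610.21689.

\bibitem[Pra]{Pra} H.~Prasad, \emph{Lipschitz regularity for parabolic fractional $p$-Laplace equations}, arXiv:2603.21956.

\bibitem[RS14]{RS14} X.~Ros-Oton and J.~Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

\bibitem[RS17]{RS17} X.~Ros-Oton and J.~Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. 196 (2017).

\bibitem[RS19]{RS19} X.~Ros-Oton and J.~Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019).

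\bibitem[RV]{RV} X.~Ros-Oton and H.~Vivas, \emph{Higher-order boundary regularity estimates for nonlocal parabolic equations}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem[Sil]{Sil} L.~Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011).

\bibitem[Tav]{Tav} A.~Tavakoli, \emph{A perturbative approach to H\"older continuity of solutions to a nonlocal $p$-parabolic equation}, J. Evol. Equ. 24 (2024).

\bibitem[V\'az]{Vaz} J.~L.~V\'azquez, \emph{The Dirichlet problem for the fractional $p$-Laplacian evolution equation}, J. Differential Equations 260 (2016).

\end{thebibliography}

\end{document}
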